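\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

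\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}
\title{The Exceptional Locus of the Generalized Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frobenius pullback on a curve $C$ of genus $g\geq 2$ in characteristic $p$ gives a rational map $V_r$ between moduli spaces of rank $r$ bundles with trivial determinant. For every $C$ and every $p$, we resolve $V_2$ by $g-1$ blowups, and we determine the exceptional fibers and their images. We also prove that $V_r$ is finite over a neighborhood of a stable bundle if and only if that bundle is very stable, provided that $r=2$ and $p>2$, or that $p$ is large in terms of $r$ and $g$.
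\end{abstract}
\maketitle

\section{Introduction}

This paper describes how the generalized Verschiebung behaves near the points where it is undefined. Unless we say otherwise, $C$ is a smooth, proper, connected curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$. We write $F:C\to C^{(p)}$ for the relative Frobenius, $M_r(C)$ for the moduli space of semistable bundles of rank $r\geq2$ with trivial determinant, and $\Theta$ for its theta line bundle. Pullback by $F$ is a dominant rational map
$$V_r:M_r(C^{(p)})\dashrightarrow M_r(C),$$
whose domain of definition is the open set $U_r$ of bundles with semistable pullback \cite[Thm.~A.6]{Os}.

On a Jacobian, the Verschiebung is finite and flat. In higher rank this fails, because preimages of a moving bundle can escape into the undefined locus. Osserman \cite[Thm.~1.2]{Os} described what happens for $g=r=2$ and $p>2$, assuming that the undefined locus consists of $\delta$ reduced points. In that case one blowup resolves $V_2$, the degree is $p^3-\delta$, and each exceptional plane maps bijectively to a space $\bP\Ext^1(\sL,\sL^{-1})$ with $\sL$ a theta characteristic. We extend this description to all curves of all genera. The extension reveals an intrinsic meaning for the image of the exceptional divisors, which persists in higher rank. The statements use the following terms.

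\begin{defn}
Let $\Gamma_r$ be the closure of the graph of $V_r$. The {\bf exceptional locus} $\Exc(V_r)$ is the closed subset of $M_r(C)$ which is the image of the part of $\Gamma_r$ not lying over $U_r$.

A stable bundle $\sG$ is {\bf wobbly} if it has a nonzero nilpotent Higgs field $\theta:\sG\to\sG\otimes\Omega^1_C$, and {\bf very stable} otherwise.

For $d\geq1$, the {\bf Frobenius stratum} $S_d\subset M_2(C^{(p)})$ is the locally closed subscheme of bundles $\sF$ such that $F^*\sF$ has a line subbundle of degree $d$. For a line bundle $\sL$ of positive degree on $C$, we let $W_\sL\subset M_2(C)$ be the set of classes of semistable bundles $\sG$ with $\Hom(\sL^{-1},\sG)\neq0$.
\end{defn}

Our first result places no condition on the curve or on the characteristic.

\begin{thm}\label{main-two}
The undefined locus of $V_2$ is the union of $S_1,\dots,S_{g-1}$, and $S_d$ is a nonempty local complete intersection of pure dimension $2g-2-2d$. Let $\pi:\widetilde M\to M_2(C^{(p)})$ be obtained by blowing up $S_{g-1}$, then the scheme-theoretic closure of $S_{g-2}$, and so on down to $S_1$. Let $E_d$ be the pullback to $\widetilde M$ of the exceptional divisor belonging to $S_d$.
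\begin{itemize}
\item[(i)] All the centers are regularly embedded, and $V_2$ extends to a morphism $\widetilde V:\widetilde M\to M_2(C)$, with $\widetilde V^*\Theta\cong\pi^*\Theta^{\otimes p}(-\sum_d dE_d)$.
\item[(ii)] Let $\sF\in S_d$, and let $\sL\subset F^*\sF$ be the destabilizing line bundle. Then $\pi^{-1}(\sF)$ is obtained from $\bP\Ext^1(\sL,\sL^{-1})$ by $d-1$ blowups with smooth centers. On this fiber $\widetilde V$ extends the classifying map of the extensions, and its image is $W_\sL$.
\item[(iii)] If $p>2$, then $\Exc(V_2)$ is the closure of the wobbly locus. If $p=2$, then $\Exc(V_2)=W_\kappa$ for a single theta characteristic $\kappa$.
\end{itemize}
\end{thm}

For $g=2$ and $p>2$ there is one blowup, and each exceptional fiber is a plane. Since $M_2\cong\bP^3$, part (i) shows that these planes are embedded linearly and that $\deg V_2=p^3-\delta$, where $\delta$ is the length of $S_1$. This is Osserman's theorem with the reducedness hypothesis removed. Our second result carries (iii) over to every rank.

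\begin{thm}\label{main-all}
For all $r,g\geq2$ there is an integer $p_0(r,g)$, with $p_0(2,g)=2$, having the following property. Let $C$ be any curve of genus $g$ in characteristic $p>p_0(r,g)$, and let $\sG\in M_r(C)$ be stable. Then the following are equivalent:
\begin{itemize}
\item[a)] $\sG$ is very stable;
\item[b)] $\sG\notin\Exc(V_r)$;
\item[c)] $V_r:U_r\to M_r(C)$ is finite and flat over a neighborhood of $\sG$;
\item[d)] the scheme $V_r^{-1}(\sG)$ is finite of length $\deg V_r$.
\end{itemize}
In every characteristic, b), c) and d) are equivalent and follow from a).
\end{thm}

The bound in rank two is sharp (Example \ref{char-two}). For $r\geq3$ our argument gives no explicit value of $p_0(r,g)$, and it does not produce a resolution of $V_r$.

Section \ref{s-limits} expresses the exceptional locus in terms of degenerating connections, and proves the last sentence of Theorem \ref{main-all}. Section \ref{s-blowup} resolves the classifying map of any family of rank two bundles whose unstable strata have the expected codimension. In Section \ref{s-strata} we check this condition for Frobenius pullbacks and obtain Theorem \ref{main-two}. Higher rank needs a different method. Section \ref{s-intersection} attaches a nonzero polynomial to each relevant component of the nilpotent cone in characteristic $0$. Section \ref{s-reduction} shows that if this polynomial does not vanish at $p$, then the component consists of limits of Frobenius pullbacks. An auxiliary moduli space is constructed in Appendix \ref{s-appendix}.

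Most work on $V_r$ since \cite{Os} concerns its degree. Lange and Pauly \cite{LaP} computed the length of the base scheme and the degree for ordinary curves of genus $2$. For general curves of any genus, $\deg V_2$ was determined by Kondo and Wakabayashi \cite{KW} and shown to be polynomial in $p$ by Zhang \cite{Zh}. The strata $S_d$ were described for $p=2$ in \cite{JRXY}. Joshi and Pauly \cite[\S7]{JP} found the dimension of those components of the undefined locus of $V_2$ which contain a dormant oper, and we follow them and \cite{LaP} in working with subsheaves of Frobenius direct images. Section \ref{s-blowup} is a relative form of Bertram's resolution of extension spaces \cite{Be}.

Very stable bundles go back to Drinfeld and Laumon \cite{Lau}, and the decomposition of the rank two wobbly locus which we meet in Section \ref{s-strata} is that of Pal and Pauly \cite{PalP}. Pauly and Pham \cite{PP} proved that the $p$-curvature Hitchin map is finite on the connections of a very stable rank two bundle. The easy implication a) $\Rightarrow$ b) rests on the same degeneration. The converse is the substance of Theorem \ref{main-all}. It is an analogue for the Verschiebung of the descriptions of wobbly bundles through the Hitchin system in \cite{PPN} and \cite{PN}.

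\section{Preliminaries on Limits of Connections}\label{s-limits}

A {\bf $\lambda$-connection} on a bundle $\sE$ is a map $\nabla:\sE\to\sE\otimes\Omega^1_C$, linear over the base, with $\nabla(fs)=\lambda s\otimes df+f\nabla s$. For $\lambda=0$ this is a Higgs field. We say that it has trivial determinant if $\det(\sE,\nabla)\cong(\sO,\lambda d)$. In characteristic $p$, its $p$-curvature is given in a local coordinate $z$ by the $\sO$-linear operator $\nabla(d/dz)^p$. Cartier descent \cite[Thm.~5.1]{Ka} identifies bundles on $C^{(p)}$ with connections on $C$ of $p$-curvature $0$, also in families.

Throughout this section $R=k[[t]]$ and $K=k((t))$, and we pass freely to finite extensions. We use Langton's theorem \cite{Lt} in the following form. A semistable bundle over $K$ extends to a family of semistable bundles over $R$. Any two such extensions have $S$-equivalent special fibers, and if one of these is stable, then a scalar multiple of the identification over $K$ extends to an isomorphism over $R$. We also use that $V_r^*\Theta\cong\Theta^{\otimes p}$, and that the same relation holds for determinant line bundles on the stacks of all bundles with trivial determinant \cite[Appendix]{LP}.

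\begin{defn}
A Higgs bundle $(\sG,\theta)$ on $C$ is a {\bf dormant limit} if it is the special fiber of a $\lambda$-connection on $C_R$ with trivial determinant and $p$-curvature $0$, for some nonzero $\lambda\in tR$.
\end{defn}

A dormant limit satisfies $\theta^p=0$.

\begin{prop}\label{criterion}
A stable bundle $\sG$ lies in $\Exc(V_r)$ if and only if $(\sG,\theta)$ is a dormant limit for some $\theta\neq0$. In particular, the stable points of $\Exc(V_r)$ are wobbly.
\end{prop}

\begin{proof}
Suppose we have families $\tilde\sF$ on $C^{(p)}_R$ and $\tilde\sG$ on $C_R$ of semistable bundles with trivial determinant, with special fibers $\sF$ and $\sG$, and an isomorphism $F^*\tilde\sF_K\cong\tilde\sG_K$. Let $\nabla$ be the resulting connection on $\tilde\sG_K$. We claim that $\nabla$ extends to $\tilde\sG$ if and only if $\sF\in U_r$. If $\sF\in U_r$, then a scalar multiple of the isomorphism extends over $R$, and so $\nabla$ extends. If $\nabla$ extends, Cartier descent gives a model of $\tilde\sF_K$ whose special fiber pulls back to $\sG$. This special fiber is stable, so it is $\sF$, and $\sF\in U_r$.

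Now let $(\sF,\sG)\in\Gamma_r$ with $\sF\notin U_r$. An arc through this point whose generic point lies in the graph yields families as above. By the claim, the least $a\geq 0$ such that $t^a\nabla$ is regular on $\tilde\sG$ is positive. Then $t^a\nabla$ is a $t^a$-connection which reduces to a nonzero Higgs field on $\sG$.

Conversely, suppose that a $\lambda$-connection $(\tilde\sG,\nabla')$ exhibits $(\sG,\theta)$ as a dormant limit, with $\theta\neq 0$. The connection $\nabla=\lambda^{-1}\nabla'$ descends $\tilde\sG_K$ to a stable bundle with trivial determinant, which we extend to a semistable family $\tilde\sF$. The pair of special fibers lies in $\Gamma_r$. Since $\theta\neq0$, the connection $\nabla$ does not extend, so $\sF\notin U_r$.
\end{proof}

\begin{lem}\label{formal}
Conditions b), c) and d) of Theorem \ref{main-all} are equivalent for every $p$.
\end{lem}

\begin{proof}
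The graph is dense in $\Gamma_r$, so $V_r$ is proper over an open set exactly when that set misses $\Exc(V_r)$. Proper fibers are finite, because $V_r^*\Theta$ is ample. Preimages of stable bundles are stable, and the two stable loci are smooth of the same dimension. Hence, over the stable locus, $V_r$ is flat wherever it is quasi-finite. This proves that b) and c) are equivalent and imply d).

Assume d), and let $\Gamma'$ be the base change of $\Gamma_r$ to the henselization of $M_r(C)$ at $\sG$. The points of $V_r^{-1}(\sG)$ are isolated in the closed fiber, so they split off an open and closed subscheme of $\Gamma'$ which is finite flat of degree $\deg V_r$. This subscheme contains the whole generic fiber. The generic fiber is dense, since $\Gamma'$ is flat over $\Gamma_r$. So $\Gamma'$ has no other points, and b) holds.
\end{proof}

\section{Blowing Up Unstable Bundles}\label{s-blowup}

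Frobenius plays no role in this section. Let $\cB$ be the stack of bundles of rank $2$ and degree $0$ on $C$. The {\bf instability} of such a bundle is the degree of its destabilizing line subbundle, or $0$ if it is semistable. Bundles of instability at most $d$ form an open substack $\cB_{\leq d}$. For $d\geq1$, the stack $\cB_d$ of exact sequences
$$0\to\sL\to\sE\to\sQ\to0,$$
with $\sL$ and $\sQ$ line bundles of degrees $d$ and $-d$, is a smooth closed substack of $\cB_{\leq d}$. Its normal space is the quotient $\Ext^1(\sL,\sQ)$ of $\Ext^1(\sE,\sE)$, which has dimension
$$c_d=2d+g-1.$$
These standard facts hold in every characteristic, since $\Hom(\sL,\sQ)=0$.

\begin{defn}
Given a family $T\to\cB$ over a scheme of finite type, put $T_d=T\times_\cB\cB_d$. The family is {\bf regular} if $T$ is a local complete intersection and each $T_d$ has codimension $c_d$ at each of its points. It is {\bf transversal} if in addition $T$ and all the $T_d$ are smooth.
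\end{defn}

Since $T_d$ is locally defined by $c_d$ equations, it is regularly embedded when the family is regular. The basic example is the following, in which $\bP$ denotes the space of lines.

\begin{lem}\label{extensions}
Let $\sL$ and $\sQ$ have degrees $d\geq1$ and $-d$, and let $P=\bP\Ext^1(\sL,\sQ)$. The universal extension over $P$ is a transversal family of instability at most $d-1$. For each $x\in C$ there is a point $e_x\in P$ whose extension contains $\sL(-x)$ as a subbundle.
\end{lem}

\begin{proof}
Let $0\to\sQ\to\sE\to\sL\to0$ be nonsplit, and let $\sM\subset\sE$ be a line subbundle of positive degree. The map $\sM\to\sL$ is nonzero and is not an isomorphism, so $\deg\sM<d$. The map $\sQ\to\sE/\sM$ is also nonzero. Together they give a nonzero map of line bundles $\sL^{-1}\otimes\sQ\to\sM^{-1}\otimes(\sE/\sM)$, and hence a surjection
$$\Ext^1(\sL,\sQ)\to\Ext^1(\sM,\sE/\sM).$$
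This is the Kodaira--Spencer map of the family of extensions, followed by projection to the normal space of the stratum. Transversality follows.

For $e_x$ take the kernel of $\Ext^1(\sL,\sQ)\to\Ext^1(\sL(-x),\sQ)$, which is a line. Then $\sL(-x)$ lifts to the extension, and the lift is saturated by the bound on the instability.
\end{proof}

Let $\cB^+\to\cB_{\leq d}$ be the blowup along $\cB_d$, with exceptional divisor $\cD$. The pullback $\sE$ of the universal bundle has a destabilizing quotient $\sQ$ on $C\times\cD$. We set
$$\sE^+=\ker(\sE\to\sQ).$$
This is a vector bundle on $C\times\cB^+$ which agrees with $\sE$ away from $\cD$, and $\det\sE^+=(\det\sE)(-\cD)$. Fix a line bundle $\sN$ of degree $g-1$ on $C$, and write $\Theta(\sE)=\det R\Gamma(C,\sE\otimes\sN)^{-1}$. Since $\chi(\sQ\otimes\sN)=-d$, we have
\begin{equation}\label{theta}
\Theta(\sE^+)=\Theta(\sE)(-d\cD).
\end{equation}

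\begin{lem}\label{modification}
On the fiber $P=\bP\Ext^1(\sL,\sQ)$ of $\cD$ over a point of $\cB_d$, the family $\sE^+$ is the universal extension.
\end{lem}

\begin{proof}
Restricting the definition of $\sE^+$ gives an exact sequence
$$0\to\sQ\boxtimes\sO_P(1)\to\sE^+|_{C\times P}\to\sL\boxtimes\sO_P\to0.$$
Its class is an endomorphism of $\Ext^1(\sL,\sQ)$. It suffices to show that this endomorphism maps every line onto itself. We compute as in \cite[Lem.~4.2]{Os}. An arc with a given nonzero normal derivative has transition matrices $\left[\begin{smallmatrix}a&b\\ tc&e\end{smallmatrix}\right]$ in local bases $(s,s')$, where $s$ spans $\sL$ modulo $t$ and the cocycle $c$ represents the normal derivative. Along the lifted arc, $\sE^+$ has bases $(s,ts')$ and transition matrices $\left[\begin{smallmatrix}a&tb\\ c&e\end{smallmatrix}\right]$. At $t=0$ this is the extension of $\sL$ by $\sQ$ with cocycle $c$.
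\end{proof}

\begin{prop}\label{one-step}
Let $T\to\cB_{\leq d}$ be regular, and equip $T^+=T\times_{\cB_{\leq d}}\cB^+$ with the family $\sE^+$. Then $T^+$ is the blowup of $T$ along $T_d$, and its family is regular of instability at most $d-1$. For $1\leq j<d$, the scheme $T_j$ is scheme-theoretically dense in $T_j^+$. If $T$ is transversal, so is $T^+$. Finally, if $d\geq2$ and $T_d$ is nonempty, then $T_{d-1}$ is nonempty.
\end{prop}

\begin{proof}
Local equations $f_1,\dots,f_{c_d}$ of $\cB_d$ pull back to a regular sequence on $T$. Both blowups are therefore defined by the equations $f_ay_b=f_by_a$ in a projective space of relative dimension $c_d-1$. So $T^+$ is the blowup of $T$, and it is a local complete intersection. Let $D\subset T^+$ be the exceptional divisor.

By Lemmas \ref{extensions} and \ref{modification}, the instability along $D$ is less than $d$, and $T_j^+$ has codimension $c_j$ in each fiber of $D\to T_d$ which it meets. Thus $T_j^+\cap D$ has codimension at least $c_j+1$ in $T^+$. Every component of $T_j^+$ has codimension at most $c_j$, so no component lies in $D$. Since $T_j^+\smallsetminus D=T_j$, the new family is regular. In particular $T_j^+$ has no embedded points, which gives the density statement.

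If $T$ is transversal, then $T^+$ is smooth, and it is transversal along $D$ because the fibers of $D$ are. For the last assertion, the points $e_x$ show that $T^+_{d-1}$ is nonempty, and $T_{d-1}$ is dense in it.
\end{proof}

Applying the proposition repeatedly to a regular family, we obtain a composite of blowups $\widetilde T\to T$, and a family of semistable bundles over $\widetilde T$. In particular this defines $\widetilde P$ for the extension spaces of Lemma \ref{extensions}.

\begin{cor}\label{resolution}
The centers of $\widetilde T\to T$ are regularly embedded, and they are the scheme-theoretic closures of the $T_d$, taken in decreasing order of $d$. The fiber over a point of $T_d$, together with its family, is $\widetilde P$, where $P=\bP\Ext^1(\sL,\sQ)$. The map $\widetilde P\to P$ is a composite of $d-1$ blowups with smooth centers.
\end{cor}

\begin{proof}
Only the statement about fibers remains. The blowups of index greater than $d$ are isomorphisms near the given point. The blowup of index $d$ has fiber $P$, carrying the universal extension. Each later step is defined by base change from a stack, so it restricts to the corresponding step for $P$.
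\end{proof}

When $\sQ=\sL^{-1}$ we write $P_\sL$ for $P$. Its semistable family gives a morphism $\widetilde P_\sL\to M_2(C)$.

\begin{lem}\label{image}
The image of $\widetilde P_\sL$ is $W_\sL$. In particular $W_\sL$ is irreducible, and its general point is stable.
\end{lem}

\begin{proof}
An extension fails to be stable only if $\sL(-D)$ lifts to it for some effective divisor $D$ of degree $d$. For each $D$ these extensions form a $\bP^{d-1}$. As $2d-1<2d+g-2=\dim P_\sL$, the general extension is stable. The set $W_\sL$ is closed, being the image of a closed invariant subset in the GIT construction of $M_2(C)$. It contains the semistable extensions, so it contains the image of $\widetilde P_\sL$.

For the other inclusion we use induction on $d$. Let $\sL^{-1}\to\sG$ be nonzero, with $\sG$ semistable. If this map vanishes nowhere, then $\sG$ is a point of $P_\sL$ and we are done. Suppose that it vanishes at $x$. If $d=1$, then both $\sG$ and the extension $e_x$ are $S$-equivalent to $\sL(-x)\oplus\sL^{-1}(x)$. If $d\geq2$, then $\sG\in W_{\sL(-x)}$. By Corollary \ref{resolution} the fiber of $\widetilde P_\sL$ over $e_x$ is $\widetilde P_{\sL(-x)}$, and the induction hypothesis applies.
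\end{proof}

\section{The Frobenius Strata}\label{s-strata}

An extension of line bundles of degree $0$ has semistable pullback. So the undefined locus of $V_2$ lies in the stable locus, which is smooth of dimension $3g-3$ and has a universal bundle \'etale locally. The constructions of Section \ref{s-blowup} commute with \'etale base change and with twisting by line bundles from the base. We may therefore apply them to the Frobenius pullbacks of the local universal bundles and glue the results. The strata of this family are the schemes $S_d$, and our task is to show that the family is regular.

\begin{sit}
We have $\sF\in S_d$, with destabilizing subbundle $\sL\subset F^*\sF$ and quotient $\sQ=\sL^{-1}$. We put $m=2g-2-2d$.
\end{sit}

The canonical connection induces a linear map $\sL\to\sQ\otimes\Omega^1_C$. This map is nonzero, since otherwise $\sL$ would descend and destabilize $\sF$. Its divisor $D(\sF)$ has degree $m$, so $d\leq g-1$, and
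\begin{equation}\label{square}
\sL^{\otimes2}\cong\Omega^1_C(-D(\sF)).
\end{equation}
We obtain a morphism $S_d\to\Sym^mC$. The adjoint map $\sF\to F_*\sQ$ is injective: an image of rank one would have positive degree, and its pullback would map nontrivially to $\sQ$.

Any rank two subsheaf $\sA\subset F_*\sQ$ has a Wronskian
$$w(\sA):F^*\det\sA\to\sQ^{\otimes2}\otimes\Omega^1_C,\qquad s\wedge s'\mapsto s\,ds'-s'\,ds,$$
where local sections $s,s'$ of $\sA$ are viewed as sections of $\sQ$. It is nonzero, because $d(s'/s)=0$ only if $s'/s$ lies in the function field of $C^{(p)}$. If $s,s'$ is a local basis of $\sF$, then $\sL$ is generated by $s'\cdot F^*s-s\cdot F^*s'$, and differentiating shows that $\dv w(\sF)=D(\sF)$. Let $\hat\sF$ be the saturation of $\sF$ in $F_*\sQ$, and let $\Delta$ be the divisor of the torsion sheaf $\hat\sF/\sF$ on $C^{(p)}$. Then
\begin{equation}\label{wronskian}
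D(\sF)=\dv w(\hat\sF)+F^*\Delta.
\end{equation}

\begin{lem}\label{fibers}
The fiber of $S_d\to\Sym^mC$ over $D=\sum n_xx$ has dimension at most $\rho(D):=\sum\lfloor n_x/p\rfloor$.
\end{lem}

\begin{proof}
By \eqref{square} there are finitely many possibilities for $\sQ$, and we fix one. The subsheaves $\sA\subset F_*\sQ$ of rank $2$ and degree $0$ with $\dv w(\sA)=D$ form a closed subset $Y$ of a Quot scheme. We claim that the saturation of $\sA$ is constant on each connected component of $Y$.

As $Y$ is projective, it is enough to consider a family $\sA_T$ over a smooth, proper, connected curve $T$. Let $x\notin D$. The Wronskian does not vanish on $\{x\}\times T$. So the restriction of $\sA_T$ to $\{F(x)\}\times T$ is a subbundle of a trivial bundle, and it has trivial determinant. The corresponding map from $T$ to a Grassmannian has degree $0$, and is therefore constant. This holds for all $x\notin D$, which proves the claim.

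Hence only finitely many $\hat\sF$ occur. By \eqref{wronskian}, each of them determines $\Delta$, and $\deg\Delta\leq\rho(D)$. Finally, $\sF$ is obtained from $\hat\sF$ by $\deg\Delta$ elementary modifications at prescribed points, and each modification is parametrized by $\bP^1$.
\end{proof}

\begin{prop}\label{dimension}
For $1\leq d\leq g-1$, the scheme $S_d$ is nonempty of pure dimension $m$. If $p>2$, then $S_d\to\Sym^mC$ is dominant.
\end{prop}

\begin{proof}
Every component has dimension at least $3g-3-c_d=m$. The divisors with $\rho(D)=\rho$ form a set of dimension at most $m-(p-1)\rho$. By Lemma \ref{fibers}, its preimage in $S_d$ has dimension at most
$$m-(p-2)\rho.$$
So every component has dimension $m$, and our family is regular. If $p>2$, then $\rho=0$ at a general point of each component. The map to $\Sym^mC$ is quasi-finite there, so each component dominates $\Sym^mC$.

By the last assertion of Proposition \ref{one-step}, applied to the open sets of instability at most $d$, it remains to see that $S_{g-1}$ is nonempty. For $p>2$, Mochizuki proved that every curve has a dormant indigenous bundle \cite[II, Thm.~2.8]{Mo}; see also \cite[Thm.~3.3]{Wa}. After choosing a theta characteristic $\kappa$, this is a rank two connection with trivial determinant and $p$-curvature $0$, whose underlying bundle contains $\kappa$ as a subbundle that is not horizontal. It descends to a point of $S_{g-1}$.

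Let $p=2$. If $\deg\sQ=1-g$, then $F_*\sQ$ has rank $2$ and degree $0$. It is stable by adjunction, and its pullback surjects onto $\sQ$. We have $\det F_*\sQ=\Nm(\sQ)\otimes\det F_*\sO_C$, and $\Nm:\Pic(C)\to\Pic(C^{(p)})$ is bijective. So there is a unique line bundle $\kappa$ with
\begin{equation}\label{kappa}
\det F_*\kappa^{-1}\cong\sO_{C^{(p)}}.
\end{equation}
Then $F_*\kappa^{-1}\in S_{g-1}$, and $\kappa$ is a theta characteristic by \eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-two}]
The opening assertions follow from Proposition \ref{dimension}. Parts (i) and (ii) follow from Corollary \ref{resolution}, Lemma \ref{image} and \eqref{theta}. Here we use that the modifications change the determinant only by line bundles from the base, so that $\widetilde V$ does take values in $M_2(C)$. Since $\widetilde M$ surjects onto $\Gamma_2$, the set $\Exc(V_2)$ is the union of the $W_\sL$, taken over the destabilizing line bundles $\sL$ which occur.

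Let $p>2$, and let $\Sigma_d$ be the scheme of pairs $(\sL,D)$ with $D\in\Sym^mC$ and $\sL^{\otimes2}\cong\Omega^1_C(-D)$. It is a torsor over $\Sym^mC$ under the $2$-torsion of the Jacobian. Since $F^*$ is bijective on $2$-torsion, the image of $S_d$ in $\Sigma_d$ is invariant under this group. By Proposition \ref{dimension} it is therefore dense. The spaces $P_\sL$ form a projective bundle over $\Sigma_d$. On its semistable locus the classifying map is a morphism, which sends a dense subset into the closed set $\Exc(V_2)$. Hence
$$\Exc(V_2)=\bigcup_{\sL}W_\sL,$$
where $\sL$ now runs over all line bundles of positive degree with $H^0(C,\Omega^1_C\otimes\sL^{-2})\neq0$.

A stable bundle $\sG$ in such a $W_\sL$ has the nonzero nilpotent Higgs field
$$\sG\cong\sG^\vee\to\sL\to\sL^{-1}\otimes\Omega^1_C\to\sG\otimes\Omega^1_C.$$
Conversely, the kernel of a nonzero nilpotent Higgs field on a stable bundle is the inverse of such an $\sL$. So the stable points of the union are the wobbly bundles, and they are dense in it by Lemma \ref{image}.

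Let $p=2$ and $\sF\in S_d$. Then $\hat\sF=F_*\sQ$, so $\det F_*\sQ\cong\sO(\Delta)$. Let $\Delta_0$ be the effective divisor on $C$ which pushes forward to $\Delta$. By the uniqueness in \eqref{kappa} we have $\sQ(-\Delta_0)\cong\kappa^{-1}$. Thus $\kappa^{-1}\subset\sL^{-1}$ and $W_\sL\subset W_\kappa$. Since $\kappa$ itself occurs, $\Exc(V_2)=W_\kappa$.
\end{proof}

\begin{ex}\label{char-two}
Let $p=2$ and let $C$ be ordinary, so that there is a theta characteristic $\kappa'\neq\kappa$. For $\sM$ of degree $0$, the class of $\sM\oplus\sM^{-1}$ lies in $W_\kappa$ exactly when $H^0(C,\kappa\otimes\sM)\neq0$, and similarly for $\kappa'$. These conditions define distinct translates of the theta divisor of the Jacobian, so $W_{\kappa'}\not\subset W_\kappa$. A general point of $W_{\kappa'}$ is then wobbly, but does not lie in $\Exc(V_2)$.
\end{ex}

\section{Intersection Theory Calculations}\label{s-intersection}

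From now on $r\geq3$. By Proposition \ref{criterion}, we need to show that nilpotent Higgs fields are dormant limits. The dormant limits will form a cycle on the nilpotent cone, and we detect its components by integrating characteristic classes. To have a universal bundle, we fix a point $x\in C$ and rigidify as follows.

\begin{defn}\label{framed}
A {\bf framed $\lambda$-connection} is a triple $(\sE,\nabla,\Lambda)$, where $(\sE,\nabla)$ is a $\lambda$-connection of rank $r$ with trivial determinant and $\Lambda$ is a line in the fiber $\sE_x$. It is {\bf stable} if every nonzero proper $\nabla$-invariant subbundle $\sA$ has $\deg\sA\leq0$, with strict inequality when $\Lambda\subset\sA_x$.
\end{defn}

If $\sE$ is a stable bundle, every such triple is stable. Put
$$n=(r^2-1)(g-1),\qquad e=n+r-1.$$
Theorem \ref{moduli} provides a fine moduli space $H\to\bA^1$ of stable triples, where $\lambda$ is the coordinate on $\bA^1$. We normalize its universal bundle $\sE$ so that the universal line is trivial. The fiber $H_0$ over $\lambda=0$ has a proper Hitchin map
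$$h:H_0\to\bigoplus_{i=2}^rH^0(C,(\Omega_C^1)^{\otimes i})\cong\bA^n.$$
We let $N=h^{-1}(0)$, and we let $B=B(C)\subset N$ be the locus where the Higgs field is zero. It is smooth and projective of dimension $e$. If $J$ is the Jacobian of $C$, then $J[r]$ acts on $N$ by tensor product.

\begin{notn}\label{tautological}
Cohomology has coefficients in $\bQ$ over $\bC$. Over other fields it has coefficients in $\bQ_\ell$, with the Tate twist trivialized. The class $c_1(\sE)$ is pulled back from $H$, and we write it as $r\xi$. Let $\chi_i$ be the part of $\ch(\sE)\exp(-\xi)$ of degree $2i$, so that $\chi_1=0$. For $i\geq2$ and $\gamma\in H^*(C)$, put
$$\tau_i(\gamma)=\int_C\gamma\,\chi_i\in H^{2i-2+\deg\gamma}(H),\qquad f=-\tau_2(1).$$
Let $\bT$ be the free graded-commutative algebra on the symbols $\xi$ and $\tau_i(\gamma)$, where $\gamma$ runs over $1$, a basis of $H^1(C)$, and $[x]$. If $\alpha\in\bT$ has degree $2e$ and $Y$ is a proper cycle of dimension $e$ on $H$, we write $\langle Y,\alpha\rangle$ for the integral of $\alpha$ over $Y$.

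Give $\xi$ {\bf weight} $1$, and $\tau_i(\gamma)$ weight $i$. The {\bf excess} of a monomial is its weight minus half its degree. Thus $\xi$ has excess $0$, while $\tau_i(\gamma)$ has excess $1-\frac12\deg\gamma$. For $\alpha$ of degree $2e$, let $\alpha_j$ be its part of excess $j$, and define the polynomial
$$P_\alpha(t)=\sum_j\langle B,\alpha_j\rangle\,t^j.$$
Finally, let $a(\alpha)$ be the coefficient of $f^n\xi^{r-1}$ in $\alpha$.
\end{notn}

For the remainder of this section the base field is $\bC$. The nilpotent cone in the stack of $\mathrm{SL}_r$-Higgs bundles has pure dimension $n$ (\cite{Lau}, \cite{Gi}), so the irreducible components $N_1,N_2,\dots$ of $N$ all have dimension $e$. Our goal is the following statement.

\begin{thm}\label{test-class}
Suppose that $N_i$ has a point whose underlying bundle is stable. Then there is $\alpha\in\bT$ of degree $2e$ such that $P_\alpha\neq0$, and such that $\langle N_j,\alpha\rangle=0$ whenever $N_j$ is not a $J[r]$-translate of $N_i$.
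\end{thm}

It follows at once from the next three lemmas.

\begin{lem}\label{separate}
For each $i$ there is $\alpha\in\bT$ of degree $2e$ such that $\langle N_j,\alpha\rangle$ is positive if $N_j$ is a $J[r]$-translate of $N_i$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $\cP$ be the moduli space of stable strongly parabolic Higgs bundles of rank $r$ and degree $1$, with a full flag at $x$. We take the weights so small that stability is equivalent to stability of the underlying $\Omega^1_C(x)$-valued Higgs bundle. We need two known facts about $\cP$.

First, $H^*(\cP)$ is generated by the K\"unneth components of the Chern classes of a universal bundle, together with the Chern classes of the graded pieces of its flag. This is the theorem of Lee and Lee \cite[\S1.1]{LL}, which extends that of Markman \cite{Ma}. Second, the nilpotent cone $\cN\subset\cP$ is projective of dimension
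$$\tfrac12\dim\cP=r^2(g-1)+1+\tbinom r2,$$
and its inclusion induces an isomorphism on homology. This holds because $\cN$ is the core of a smooth semiprojective variety with a symplectic form of weight one; see \cite[\S1]{HRV}. Consequently the classes of the top-dimensional components of $\cN$ are linearly independent in $H_*(\cP)$.

For $(\sE,\theta,\Lambda)\in H_0$, let $\sE\subset\sE^\sharp\subset\sE(x)$ be the modification of degree $1$ determined by $\Lambda$. Then $(\sE^\sharp,\theta)$ is stable, by the proof of Theorem \ref{moduli}. The image of $\sE_x$ is a hyperplane $\sE_x/\Lambda\subset\sE_x^\sharp$. The residue of $\theta$ kills this hyperplane and takes values in it. So any full flag in $\sE_x/\Lambda$ gives a point of $\cP$. Let $Y\to H_0$ be the bundle of such flags. Tensoring with line bundles of degree $0$, we get a morphism
$$\psi:J\times Y\to\cP.$$
Two points have the same image only if they differ by the action of $J[r]$, as one sees by taking determinants.

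The variety $J\times Y|_{N_j}$ is proper of dimension $g+e+\binom{r-1}2=\dim\cN$. Its image is thus a top-dimensional component $\cN_j$ of $\cN$, and $\cN_j=\cN_i$ exactly when $N_j$ is a translate of $N_i$. Choose a class $\beta\in H^*(\cP)$ of degree $2\dim\cN$ which has integral $1$ on $\cN_i$ and $0$ on the other components.

By the first fact, $\psi^*\beta$ is a polynomial in classes from $J$, classes from $\bT$, and the Chern classes of the graded pieces of the flag. Here we use $\ch(\sE^\sharp)=\ch(\sE)+[x]$. Integration along $Y\to H_0$ turns polynomials in the flag classes into polynomials in the Chern classes of $\sE_x$, and these come from $\bT$. So the pushforward of $\psi^*\beta$ to $H_0$ is represented by some $\alpha\in\bT$. By the projection formula, $\alpha$ has the required property.
\end{proof}

The next lemma uses the vanishing of most tautological classes on a smooth Hitchin fiber, which is familiar from \cite{dCHM}.

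\begin{lem}\label{hitchin}
Let $N_i$ be as in Theorem \ref{test-class}, and let $\alpha$ be as in Lemma \ref{separate}. Then $a(\alpha)\neq0$.
\end{lem}

\begin{proof}
Choose a line through the origin of $\bA^n$ whose general point has a smooth spectral curve. Take the reduced closure in $H_0$ of the union of the Hitchin fibers over the points of the line with smooth spectral curve. This is proper and flat over the line. Let $A$ be its general fiber, and let $\sum\mu_jN_j$ be the cycle of its fiber over $0$.

The open subset of $H_0$ where the underlying bundle is stable is smooth of dimension $n+e$. As $\dim N=e$, the map $h$ is flat at the points of $N$ in this open set. These points therefore lie in our closure, so $\mu_i>0$. It follows that
$$\langle A,\alpha\rangle=\sum_j\mu_j\langle N_j,\alpha\rangle>0.$$
We finish by showing that $f^n\xi^{r-1}$ is the only monomial which can have nonzero integral on $A$.

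Let $q:\Sigma\to C$ be the spectral curve of $A$, and let $A_0$ be the $n$-dimensional Prym variety of line bundles on $\Sigma$ whose direct image has trivial determinant. Let $\sM$ be a Poincar\'e bundle on $\Sigma\times A_0$, trivial over some point of $\Sigma$, and put $\sE_0=(q\times1)_*\sM$. Then $A=\bP(\sE_{0,x})$, and $\sE=\sE_0\otimes\sO(1)$ over $A$.

The class $c_1(\sM)$ is the sum of a class in $H^2(\Sigma)$ and a class $\eta\in H^1(\Sigma)\otimes H^1(A_0)$. We have $\eta^2\in H^2(\Sigma)\otimes H^2(A_0)$ and $\eta^3=0$. By Grothendieck--Riemann--Roch, $\ch_j(\sE_0)=0$ for $j\geq3$, the class $\ch_2(\sE_0)$ lies in $H^2(C)\otimes H^2(A_0)$, and $c_1(\sE_0)$ has no component in $H^0(C)\otimes H^2(A_0)$. Since $\det\sE_0$ is pulled back from $A_0$, this forces $c_1(\sE_0)=0$.

So all the generators other than $f$ and $\xi$ vanish on $A$. The class $f$ comes from $A_0$, whence $f^{n+1}=0$. Also $\xi=c_1(\sO(1))$, and $\sE_{0,x}$ has trivial rational Chern classes, whence $\xi^r=0$. In degree $2e$ this leaves only $f^n\xi^{r-1}$.
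\end{proof}

\begin{lem}\label{leading}
For any $\alpha$ of degree $2e$, the polynomial $P_\alpha$ has degree at most $n$. Its coefficient of $t^n$ is $a(\alpha)\cdot(\Theta^n)$, where $(\Theta^n)>0$ is the degree of $M_r(C)$.
\end{lem}

\begin{proof}
Let $\nu:B\to M_r(C)$ be the map forgetting the line. Grothendieck--Riemann--Roch gives $f=\nu^*c_1(\Theta)$. Over the stable locus, $\nu$ is a $\bP^{r-1}$-bundle and $\xi$ restricts to the hyperplane class on its fibers. There the classes $\tau_i(\gamma)$ are pulled back from the base, because they depend only on $\bP(\sE)$. In particular $\langle B,f^n\xi^{r-1}\rangle=(\Theta^n)$. The strictly semistable locus has codimension
$$\min_{0<u<r}\bigl(2u(r-u)(g-1)-1\bigr)\geq2r-3\geq r.$$

Consider a monomial $f^u\beta\xi^v$ of degree $2e$ with nonzero integral on $B$, where $\beta$ is a monomial of degree $2s$ in the remaining generators. Each of those generators has excess at most a quarter of its degree. So the excess $j$ of our monomial satisfies
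$$j\leq u+s/2.$$
If $u\leq n-r$, then $s\leq e-u$ gives $j\leq(u+e)/2\leq n-\frac12$.

If $u>n-r$, then $u$ general members of a very ample multiple of $\Theta$ meet in a smooth projective subvariety of the stable locus. This subvariety must be nonempty, and $\beta$ must be nonzero on it. Hence $s\leq n-u$, and $j\leq n-s/2$. Thus $j\geq n$ forces $s=0$ and $u=n$, and the monomial is $f^n\xi^{r-1}$.
\end{proof}

\section{Reduction to Characteristic $p$}\label{s-reduction}

We return to a pointed curve $(C,x)$ over $k$, and interpret the number $P_\alpha(p)$. By Cartier descent, the map
$$B(C^{(p)})\times\bG_m\to H,\qquad(\sF,\Lambda,\lambda)\mapsto(F^*\sF,\lambda\nabla^{\mathrm{can}},\Lambda)$$
is an isomorphism onto the locus where $\lambda\neq0$ and the $p$-curvature vanishes. Indeed, $(F^*\sF)_x=\sF_{F(x)}$, and the invariant subbundles of $F^*\sF$ are the pullbacks of the subbundles of $\sF$, so the stability conditions correspond.

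Let $Z$ be the closure of this locus. It is flat over $\bA^1$, and it is proper over $\bA^1$ by Theorem \ref{moduli}. Its fiber $Z_0$ has pure dimension $e$ and is supported on $N$. Every point of $Z_0$ lies on an arc in $Z$ along which $\lambda$ is not identically zero, so its Higgs bundle is a dormant limit. If $p\nmid r$, then $F^*$ is bijective on $r$-torsion line bundles, and tensoring with these shows that $Z_0$ is invariant under $J[r]$.

The computation below rests on the fact that Frobenius scales a tautological class according to its weight. For a related use of the Hodge degeneration in characteristic $p$, see \cite{dCMSZ}.

\begin{prop}\label{frobenius}
For $\alpha\in\bT$ of degree $2e$, we have $\langle Z_0,\alpha\rangle=P_\alpha(p)$.
\end{prop}

\begin{proof}
Since $Z$ is proper and flat, $\langle Z_0,\alpha\rangle=\langle Z_1,\alpha\rangle$. We have $Z_1=B(C^{(p)})$, and the restriction of the universal bundle to $C\times Z_1$ is $(F\times1)^*\sF$, where $\sF$ is the universal bundle of $B(C^{(p)})$.

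Now $B(C^{(p)})$ and $\sF$ are the Frobenius twists of $B$ and $\sE|_{C\times B}$. Let $\Phi:B\to B(C^{(p)})$ be the relative Frobenius, which has degree $p^e$. Then $(F\times\Phi)^*\sF$ is the pullback of $\sE$ by the absolute Frobenius of $C\times B$. By the splitting principle,
$$\ch_i\bigl((F\times\Phi)^*\sF\bigr)=p^i\ch_i(\sE).$$
Since $\alpha_j$ has weight $e+j$, it follows that $\Phi^*(\alpha_j|_{Z_1})=p^{e+j}\alpha_j|_B$. Integrating and dividing by $\deg\Phi$ gives $\langle Z_1,\alpha_j\rangle=p^j\langle B,\alpha_j\rangle$.
\end{proof}

\begin{thm}\label{all-limits}
For $r\geq3$ and $g\geq2$ there is an integer $p_0(r,g)$ such that, on every curve of genus $g$ in characteristic $p>p_0(r,g)$, every nilpotent Higgs field on a stable bundle of rank $r$ with trivial determinant is a dormant limit.
\end{thm}

\begin{proof}
All pointed curves of genus $g$ occur as geometric fibers of a single family over a scheme of finite type over $\bZ$. By Noetherian induction, it suffices to treat a family over an integral scheme $S$ of finite type over $\bZ$, and to find a bound which works over some dense open subset. We may also replace $S$ by an integral scheme which is generically finite and dominant over it. If the function field of $S$ has positive characteristic, that characteristic serves as the bound. So assume that it has characteristic $0$, and embed it in $\bC$.

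After such replacements, the following conditions hold. The integer $r$ and some prime $\ell$ are invertible on $S$, and $J[r]$ is constant. The components $N_j$ of the complex fiber extend to integral closed subschemes of $N$ which are proper and flat over $S$, have geometrically integral fibers, and cover $N$. For each $N_i$ meeting the open set where the underlying bundle is stable, choose a class $\alpha^{(i)}$ by Theorem \ref{test-class}. Take a bound which exceeds all the real roots of the finitely many nonzero polynomials $P_{\alpha^{(i)}}$.

Let $s$ be a geometric point of $S$ whose characteristic $p$ exceeds this bound. Passing through the strict henselization of $S$ at $s$, we identify the $\ell$-adic cohomology of $C_s$ with that of the complex fiber. Then each $\alpha\in\bT$ defines a class on the whole family $H$ over the strict henselization. Integrals are constant in proper flat families. So the numbers $\langle N_j,\alpha\rangle$ and the polynomials $P_\alpha$ are the same at $s$ as over $\bC$.

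Let $\theta$ be a nilpotent Higgs field on a stable bundle $\sG$ over $C_s$, and choose any line $\Lambda\subset\sG_x$. The point $(\sG,\theta,\Lambda)$ lies on some $N_{i,s}$, and $\alpha^{(i)}$ has been defined for this $i$. The cycle of $Z_0$ is a combination of the $N_{j,s}$, and Proposition \ref{frobenius} gives
$$\langle Z_0,\alpha^{(i)}\rangle=P_{\alpha^{(i)}}(p)\neq0.$$
Hence $Z_0$ contains a $J[r]$-translate of $N_{i,s}$. Being invariant, it contains $N_{i,s}$ itself. So $(\sG,\theta)$ is a dormant limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-all}]
In every characteristic, Lemma \ref{formal} shows that b), c) and d) are equivalent, and Proposition \ref{criterion} shows that a) implies b). For $r=2$ and $p>2$, the converse is Theorem \ref{main-two}(iii). For $r\geq3$ and $p>p_0(r,g)$, Theorem \ref{all-limits} and Proposition \ref{criterion} place every wobbly bundle in $\Exc(V_r)$.
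\end{proof}

Two problems are left open by these results.

\begin{ques}
Can one take $p_0(r,g)=r$ in Theorem \ref{main-all}, as one can in rank two?
\end{ques}

\begin{ques}
For a general curve, are all the strata $S_d$ smooth? By Proposition \ref{one-step}, this would make $\widetilde M$ smooth.
\end{ques}

\appendix

\section{Moduli of Framed $\lambda$-Connections}\label{s-appendix}

Here we derive the properties of $H$ from two theorems of Langer on modules over a Lie algebroid. The first is the existence of quasi-projective relative moduli spaces of semistable modules \cite[Thm.~1.1]{La}. The second is the analogue of Langton's theorem \cite[\S5]{La}: a flat family over a discrete valuation ring with semistable generic fiber can be modified so that its special fiber is semistable too.

\begin{thm}\label{moduli}
Let $(C,x)$ be a pointed smooth proper curve of genus $g\geq2$ over a scheme $S$ of finite type over $\bZ$ or over a field. Stable framed $\lambda$-connections have a fine moduli space $H$, quasi-projective over $S\times\bA^1$. Moreover:
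\begin{itemize}
\item[(i)] $B$ is smooth and projective over $S$, of relative dimension $e$;
\item[(ii)] the Hitchin map of $H_0$ is proper;
\item[(iii)] in characteristic $p$, the closed subscheme of $H$ where the $p$-curvature vanishes is proper over $S\times\bA^1$.
\end{itemize}
\end{thm}

\begin{proof}
Given $(\sE,\nabla,\Lambda)$, form the modification $\sE\subset\sE^\sharp\subset\sE(x)$ determined by $\Lambda$. It has degree $1$, and $\nabla$ extends to it with at most a logarithmic pole at $x$. Saturation identifies the invariant subbundles of $\sE$ with those of $\sE^\sharp$. It raises the degree of $\sA$ by $1$ if $\Lambda\subset\sA_x$, and preserves it otherwise. So the triple is stable if and only if $(\sE^\sharp,\nabla)$ is stable.

Logarithmic $\lambda$-connections are modules over the Lie algebroid $T_{C/S}(-x)$, with bracket and anchor multiplied by $\lambda$. In rank $r$ and degree $1$, semistability equals stability, and Langer's moduli space $M^\sharp$ over $S\times\bA^1$ is fine. We recover the triple from $(\sE^\sharp,\nabla)$ and the hyperplane $\sE_x/\Lambda\subset\sE^\sharp_x$. Thus $H$ is a closed subscheme of the bundle of hyperplanes over $M^\sharp$. It is defined by requiring that $\nabla$ have no pole on $\sE$ and that $(\sE,\nabla)$ have trivial determinant. In particular, $B$ is a $\bP^{r-1}$-bundle over the moduli space of stable bundles with determinant $\sO_C(x)$, which gives (i).

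For (ii) and (iii) we use the valuative criterion. Let $R$ be a discrete valuation ring with fraction field $K$, and consider a $K$-point of $H$ lying over an $R$-point of the target. Let $\sO$ be the local ring of $C_R$ at the generic point of the special fiber, let $z$ be a coordinate there, and put $\partial=\nabla(d/dz)$. In case (ii), $\partial$ is linear and its characteristic polynomial has coefficients in $\sO$. In case (iii), $\partial^p=0$. In either case, the images of any $\sO$-lattice under the powers of $\partial$ span a lattice, and this lattice is preserved by $\partial$.

The invariant lattice and $\sE^\sharp_K$ determine a reflexive, hence locally free, sheaf on the regular surface $C_R$. The logarithmic $\lambda$-connection extends to this sheaf, because it does so in codimension one. Langer's second theorem now gives an $R$-point of $M^\sharp$. It lifts to $H$, since $H\to M^\sharp$ is projective.
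\end{proof}

\end{document}
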